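\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\V}{\mathbf V}
\newcommand{\D}{\mathbf D}
\newcommand{\N}{\mathbb N}
\newcommand{\om}[1]{\overline\Omega_{#1}\mathbf S}
\newcommand{\pre}{\mathtt i}
\newcommand{\suf}{\mathtt t}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{\bf On complete $\kappa$-reducibility of pseudovarieties\\ of the form $\V*\D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study arbitrary finite systems of equations modulo $\V*\D$, where $\D$ is the
pseudovariety of definite semigroups. For every pseudovariety $\V$, we prove that
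$\V*\D$ is completely $\kappa$-reducible if $\V$ is, and that the $\kappa$-word
problem for $\V*\D$ reduces to the one for $\V$. When $\V$ is generated by monoids,
$\V$ is (completely) $\kappa$-tame if and only if $\V*\D$ is. The combinatorial part
of the proof also shows that a system of word equations with regular constraints and
infinitely many solutions has solutions of arbitrarily large exponent of periodicity.
\end{abstract}

\section{Introduction}

Classes of finite semigroups closed under subsemigroups, quotients and finite direct
products are called \emph{pseudovarieties}, and such a class is \emph{decidable} when
its membership problem is. Since the Krohn--Rhodes theorem, a large part of their
theory has concerned semidirect products. The products $\V*\D$, where $\D$ consists of
the finite semigroups satisfying $yx^\omega=x^\omega$, describe what $\V$ can recognize
when words are read through a sliding window~\cite{Str,Til}. Examples are
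$\mathbf{LSl}=\mathbf{Sl}*\D$ and $\mathbf{LG}=\mathbf G*\D$, where $\mathbf{Sl}$ and
$\mathbf G$ are the pseudovarieties of semilattices and of groups.

Semidirect products of decidable pseudovarieties need not be decidable~\cite{Rho},
which led Almeida and Steinberg~\cite{AS} to the stronger notion of \emph{tameness}.
For the signature $\kappa=\{ab,a^{\omega-1}\}$, it has two main ingredients. One is the
decidability of the $\kappa$-word problem. The other is \emph{$\kappa$-reducibility}:
if the system of equations of a finite graph has a solution modulo $\V$ under given
rational constraints, then it has one in $\kappa$-words. Asking the same of all finite
systems gives \emph{complete} $\kappa$-reducibility and \emph{complete}
$\kappa$-tameness~\cite{Alm02}. The pseudovarieties $\mathbf J$ and $\mathbf R$ of
$\mathcal J$-trivial and $\mathcal R$-trivial semigroups and $\mathbf{Ab}$ of abelian
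groups are completely $\kappa$-tame~\cite{Alm02,ACZ,AZ,AD}. The pseudovariety
$\mathbf G$ is $\kappa$-tame~\cite{Ash,AS} but not completely
$\kappa$-reducible~\cite{CK}.

Costa, Nogueira and Teixeira proved that reducibility passes from $\V$ to $\V*\D$,
first for the systems $x_1=\cdots=x_n$~\cite{CNTp} and then for graph
systems~\cite{CNT}, assuming that $\V$ is not locally trivial. Their later
paper~\cite{CNTo} arose from an attempt to extend this to complete reducibility, which
had been established for $\mathbf{LSl}$ by Costa and Nogueira~\cite{CN}. To obtain
the tameness of $\mathbf{LG}$, they solved its word problem separately~\cite{CNTw}.
As far as we know, neither complete reducibility nor the word problem has been settled
for $\V*\D$ in general.

In this paper we settle both, for every pseudovariety $\V$. If $\V$ is completely
$\kappa$-reducible, then so is $\V*\D$, and if $\V$ has decidable $\kappa$-word
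problem, then so does $\V*\D$ (Theorem~\ref{t:main}). Hence $\kappa$-tameness and
complete $\kappa$-tameness both pass from $\V$ to $\V*\D$. The converses hold when
$\V$ is generated by monoids (Theorem~\ref{t:conv}). We also show that solvability of
a system modulo $\V*\D$ is equivalent to solvability modulo $\V*\D_k$, for a
computable $k$ that does not depend on $\V$ (Theorem~\ref{t:delay}). This is an
analogue, for arbitrary systems, of the delay theorems of Tilson~\cite{Til} for
membership and of Steinberg~\cite{Ste} for pointlike sets.

The method also applies to equations in free monoids. It has been conjectured that a
word equation with infinitely many solutions has solutions containing arbitrarily
high powers; see Diekert, Natterer and Thumm~\cite{DNT,DNT2}. This was known for two
variables, by work of Ilie and Plandowski~\cite{IP}, and for quadratic equations with
constraints in certain finite semigroups~\cite{DNT}. We prove it for all finite
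systems and all regular constraints (Theorem~\ref{t:exp}).

The plan of solving modulo $\V*\D_k$ and then inserting $\omega$-powers by a local rule
is taken from~\cite{CNTp,CNT}, and the translation of a system from $\V*\D_k$ to $\V$
follows Almeida, Costa and Teixeira~\cite{ACT}. In a graph system each variable has a
single left context. In a general system it has several, and the insertions must give
the same result in all of them. The new step, Proposition~\ref{p:twist}, achieves this
by letting one inserted power of a word $u$ slide across an occurrence of $u$. It was
suggested by Dehn twists in the band complexes of Makanin and Rips (see~\cite{BF}),
although no result of that theory is used.

\section{Preliminaries}

We refer to~\cite{Alm95} for finite and profinite semigroups and to~\cite{Lot} for
combinatorics on words.

\subsection{Words and pseudowords}

Alphabets are finite. For $u\in A^+$ we write $u^{-\infty}=\cdots uu$ and
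$u^\infty=uu\cdots$. Words of the form $u^{-\infty}v$ or $vu^\infty$ are
\emph{ultimately periodic}. If $R$ is right-infinite, $R[n]$ is its prefix of length
$n$. If $y$ is left-infinite, $y^{(n)}$ is obtained by deleting its last $n$ letters.
The set of left-infinite words ending in $v$ is denoted by $[v]$. The clopen sets of
left-infinite words are the finite unions of such sets. We need two classical facts.
\begin{itemize}
\item[(F1)] Two bi-infinite periodic words with periods at most $M$ that agree on $2M$
consecutive positions are equal.
\item[(F2)] For every infinite word $z$, there is a uniformly recurrent bi-infinite
word whose set $L$ of non-empty factors consists of factors of $z$. Each word of $L$
occurs in all sufficiently long words of $L$. If the bi-infinite word is not periodic,
there are arbitrarily long words $w$ with $aw,bw\in L$ for two distinct letters $a,b$.
\end{itemize}

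The elements of the free profinite semigroup $\om A$ are called \emph{pseudowords},
and those outside $A^+$ are \emph{infinite}. We write $\pre_k\pi$ and $\suf_k\pi$ for
the longest prefix and the longest suffix of $\pi$ of length at most $k$. The
\emph{$k$-type} of $\pi$ is $\pi$ itself if $\pi$ is a word of length at most $k$, and
is the pair $(\pre_k\pi,\suf_k\pi)$ otherwise. The finite prefixes and suffixes of an
infinite pseudoword $\pi$ determine a right-infinite word $\pre_\infty\pi$ and a
left-infinite word $\suf_\infty\pi$, called the \emph{ends} of $\pi$. We have
\begin{equation}\label{e:absorb}
\suf_\infty\pi=u^{-\infty}\ \Longrightarrow\ \pi u^\omega=\pi ,
\end{equation}
because $\pi=\pi_nu^{n!}$ for all $n$, so that $\pi=\pi'u^\omega$ by compactness.

Let $\#$ be a new letter, $B=A\cup\{\#\}$ and $\natural=\#^{-\infty}$. For
$c\in B^{-\N}$ and $\pi\in(\om A)^1$, let $c\cdot\pi$ be $c\pi$ if $\pi$ is finite, and
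$\suf_\infty\pi$ otherwise.

\subsection{Pseudoidentities over $\V*\D_k$}

The pseudovariety $\D_k$ is defined by $yx_1\cdots x_k=x_1\cdots x_k$, and $\V*\D$ is
the union of the increasing chain of the $\V*\D_k$. Let $\Phi_k$ map a word to the
sequence of its factors of length $k+1$. It extends continuously to
pseudowords~\cite[Lemma~10.6.11]{Alm95}. For $c\in B^{-\N}$ and $\pi\in\om A$, put
$\Phi_k^c\pi=\Phi_k((\suf_kc)\pi)$. This is a pseudoword over the alphabet $B^kA$, and
\[
\Phi_k^c(\pi\rho)=(\Phi_k^c\pi)(\Phi_k^{c\cdot\pi}\rho).
\]
Write $\beta_k=\Phi_k^\natural$. For every pseudovariety $\V$,
\begin{equation}\label{e:char}
\V*\D_k\models\pi=\rho\quad\Longleftrightarrow\quad
\suf_k\pi=\suf_k\rho\ \text{ and }\ \V\models\beta_k\pi=\beta_k\rho .
\end{equation}
This is the standard embedding of the free pro-$(\V*\D_k)$ semigroup in a semidirect
product~\cite[Theorem~10.2.3]{Alm95}, recalled in~\cite[Section~3]{CNTp}, with the
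generator $(w,a)$ renamed $\#^{k-|w|}wa$.

\subsection{Implicit signatures and $\sigma$-reducibility}

An \emph{implicit signature} $\sigma$ is a set of implicit operations containing the
multiplication. The pseudowords obtained from letters by these operations are the
\emph{$\sigma$-words}. A continuous homomorphism that maps letters to $\sigma$-words
maps $\sigma$-words to $\sigma$-words.

A \emph{system} $\Sigma$ is a finite set of equations $s=t$ between $\kappa$-terms over
a finite set $X$ of variables. These are \emph{word equations} if only multiplication
is used. Let $\delta:\om A\to S$ be a continuous homomorphism to a finite semigroup,
and let $\varphi:X\to S$. Every mapping $\eta:X\to\om A$ extends to $\kappa$-terms. It
is a \emph{$\V$-solution} of $\Sigma$ if $\V\models\eta s=\eta t$ for all equations
$s=t$ of $\Sigma$, and it is so \emph{with respect to $(\varphi,\delta)$} if moreover
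$\delta\eta=\varphi$. We say that $\V$ is \emph{$\sigma$-reducible relatively to
$\Sigma$} if, for all $A$, $\delta$ and $\varphi$, the existence of such a solution
implies the existence of one whose values are $\sigma$-words.

Equivalently, one may constrain each variable to a clopen set, that is, to the closure
of a rational language. In particular, letters may be used as constants in equations,
and hence so may $\kappa$-words. Variables with empty value, which~\cite{CNT} allows
for vertices, are simply deleted from the equations.

A finite graph gives the system of equations $xe=y$, one for each edge $e$ from $x$ to
$y$. More generally, call a system of word equations \emph{graph-like} if each variable
either occurs only at the beginning of sides or occurs exactly once. A pseudovariety is
\emph{$\kappa$-reducible} if it is so relatively to all graph systems, and
\emph{completely $\kappa$-reducible} if it is so relatively to all systems. It is
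\emph{(completely) $\kappa$-tame} if, in addition, it is recursively enumerable and one
can decide whether it satisfies a given identity between $\kappa$-terms. The last
problem is its \emph{$\kappa$-word problem}.

\section{Complete $\kappa$-reducibility of $\V*\D$}

Fix a system $\Sigma$, in which every variable of $X$ may be assumed to occur, and a
continuous homomorphism $\delta:\om A\to S$. Let $n_S\geq1$ be such that $s^{n_S}$ is
idempotent for all $s\in S$. By Ramsey's theorem there is an integer $E$ such that
every word of $A^E$ has a factor $e\in A^+$ with $\delta e$ idempotent.

Starting from a $\V*\D$-solution, we first make all its ends ultimately periodic. We
then replace it by a $\V*\D_k$-solution in $\kappa$-words, for a large $k$, and finally
turn the latter into a $\V*\D$-solution.

\subsection{Initial considerations}

Let $\eta:X\to\om A$ be any mapping. A variable $x$ is \emph{long} if $\eta x$ is
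infinite. The \emph{ends of $\eta$} are the ends of the values of the long variables.
Let $d(\eta)$ be the number of those, counted with multiplicity, that are not
ultimately periodic.

The \emph{atoms} are the variables and the subterms $t^{\omega-1}$ of $\Sigma$ for
which $\eta t$ is finite. An atom that is not a long variable is called \emph{fixed}.
Its value is $w$ or $w^{\omega-1}$ for some $w\in A^+$, and its \emph{ray} is
$w^\infty$. The ray of a long variable $x$ is $\pre_\infty\eta x$. Let $\R$ be the set
of rays.

We assign \emph{contexts} to subterms recursively.
\begin{itemize}
\item Each side of an equation has context $\natural$.
\item If $st$ has context $c$, then $s$ has context $c$ and $t$ has context
$c\cdot\eta s$.
\item If $t^{\omega-1}$ has context $c$ and is not an atom, then $t$ has the two
contexts $c$ and $c\cdot\eta t$.
\end{itemize}
Let $\C$ be the finite set of all words $c$ and $c\cdot\eta t$, where $c$ is a context
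of a subterm $t$. It contains $\natural$, and it contains $\suf_\infty\eta x$ for each
long variable $x$. If $d(\eta)=0$, all members of $\C$ and $\R$ are ultimately periodic.

A mapping $\xi:X\to\om A$ is \emph{$k$-close to $\eta$} if the finite values of $\eta$
have length at most $k$ and $\xi x$ has the same $k$-type as $\eta x$ for each $x\in X$.
In that case $\xi$ and $\eta$ agree on fixed atoms, and $\suf_k\xi t=\suf_k\eta t$ for
every term $t$. Atoms, long variables and contexts will always be those of $\eta$.

\subsection{Basic transformations}

A \emph{rule of radius $r$} is a mapping $g:B^{-\N}\to(\om A)^1$ such that $g(y)$
depends only on $\suf_ry$. For $c\in B^{-\N}$ it defines the transformation
\[
\theta_c(a_1\cdots a_n)=a_1\,g(ca_1)\,a_2\,g(ca_1a_2)\cdots a_n\,g(ca_1\cdots a_n).
\]
For $k\geq r$ we have $\theta_c=h\Phi_k^c$, where $h$ is the homomorphism given by
$h(wa)=a\,g(\natural wa)$ for $wa\in B^kA$. So $\theta_c$ extends continuously to
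$\om A$, depends only on $\suf_rc$, and satisfies
\begin{equation}\label{e:prod}
\theta_c(\pi\rho)=\theta_c(\pi)\,\theta_{c\cdot\pi}(\rho).
\end{equation}
Write $\theta=\theta_\natural$. For $\xi:X\to\om A$, let $\xi^\theta$ be the mapping
$x\mapsto\theta(\xi x)$, extended to terms as usual. The rule is \emph{neutral} if each
$y$ with $g(y)\ne1$ has a suffix $v\in A^+$ such that $\delta(v\,g(y))=\delta v$.

\begin{lemma}\label{l:rule}
Let $g$ be a rule of radius $r$.
\begin{enumerate}
\item If $g$ is neutral, then $\delta\theta=\delta$.
\item Let $k\geq r$ and $m\geq1$ be such that $\suf_m\theta(w)=\suf_m\theta(\suf_kw)$
for all $w\in A^+$, as is the case when $k\geq m+r$. Then, for every $\V$, the
condition $\V*\D_k\models\pi=\rho$ implies $\V*\D_m\models\theta\pi=\theta\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds for words by induction on the length, and hence for pseudowords by
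continuity. For (b), let $\psi$ be a continuous homomorphism such that
\[
\psi(\#^{k-|w|}wa)=\Phi_m^{\natural\cdot\theta w}\bigl(a\,g(\natural wa)\bigr)
\qquad(w\in A^*,\ |w|\leq k,\ a\in A).
\]
These values are non-empty. The hypothesis and induction on the length give
$\beta_m\theta=\psi\beta_k$ on words, hence on pseudowords. Also,
$\suf_m\theta\pi=\suf_m\theta(\suf_k\pi)$ by continuity. Now apply~\eqref{e:char}.
\end{proof}

To transform solutions, we need $\theta$ to commute with the evaluation of the sides
of $\Sigma$. It is enough to check this on atoms.

\begin{lemma}\label{l:prop}
Let $g$ be a rule of radius $r\leq k$, and let $\xi$ be $k$-close to $\eta$. Suppose
that there are closed sets $G_c\subseteq(\om A)^1$, for $c\in\C$, with
$1\in G_\natural$ and such that
\begin{equation}\label{e:atom}
\gamma\,\theta_c(\xi t)=\gamma\,(\xi^\theta t)\in G_{c\cdot\eta t}
\qquad\text{for all }\gamma\in G_c
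\end{equation}
whenever $t$ is an atom with context $c$. Then $\theta(\xi t)=\xi^\theta t$ for each
side $t$ of $\Sigma$.
\end{lemma}
\begin{proof}
We prove~\eqref{e:atom} for all subterms $t$ with context $c$, by induction. The words
$c\cdot\xi s$ and $c\cdot\eta s$ have the same suffix of length $r$. So, for a product
$st$, formula~\eqref{e:prod} gives
\[
\gamma\,\theta_c(\xi(st))=\gamma\,(\xi^\theta s)\,\theta_{c\cdot\eta s}(\xi t)
=\gamma\,(\xi^\theta s)(\xi^\theta t)\in G_{c\cdot\eta(st)} .
\]
If $t^{\omega-1}$ is not an atom, then $\eta t$ is infinite, and $c'=c\cdot\eta t$
satisfies $c'=c'\cdot\eta t=c\cdot\eta(t^{\omega-1})$. The same computation gives
$\gamma\,\theta_c((\xi t)^n)=\gamma\,(\xi^\theta t)^n\in G_{c'}$ for all $n\geq1$. Take
$n=m!-1$ and let $m\to\infty$. Finally, for a side of $\Sigma$, take $c=\natural$ and
$\gamma=1$.
\end{proof}

\subsection{Insertions that do not depend on the context}

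The next statement is the combinatorial core of the paper.

\begin{proposition}\label{p:twist}
Let $\C\subseteq B^{-\N}$ and $\R\subseteq A^{\N}$ be finite sets, and let $z$ be a
left-infinite or right-infinite word over $A$ that is not ultimately periodic. There
are words $u,v\in A^+$ and a locally constant function $f:B^{-\N}\to\{0,1,2\}$ with
the following properties.
\begin{enumerate}
\item The function $f$ vanishes outside $[v]$, and $\delta(vu^\omega)=\delta v$.
\item If $R\in\R$ is ultimately periodic, then $f(cR[n])=0$ for all $c\in\C$ and
$n\geq1$.
\item Let $\mu$ be $u^\omega$ or a finite power of $u$, and consider the rule
$g(y)=\mu^{f(y)}$. For $R\in\R$ and all large $n$, the value $\theta_c(R[n])$ is the
same for all $c\in\C$.
\item There is a factor $w$ of $z$ such that $f$ is positive on $[w]$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. Let $L$ be a set of factors of $z$ given
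by (F2).

\paragraph{Case 1: $L$ is the set of factors of a periodic word.}
Call \emph{block} a word $awb$, with $a,b\in B$ and $w\in L$, such that $aw\notin L$
and $wb\notin L$. In an infinite word, consider the maximal intervals of positions
whose label is in $L$. The middle part of an occurrence of a block is such an interval.
These intervals are pairwise incomparable, and an antichain in $\N^2$ is finite. So only
finitely many of them meet a given finite set of positions.

Since $z$ is not ultimately periodic, each interval of $z$ with label in $L$ lies in a
maximal one. The maximal intervals thus have unbounded lengths, and all but finitely
many are more than $E$ positions away from the extremity of $z$. Hence infinitely many
distinct blocks occur in $z$ followed by $E$ further letters.

Discard the blocks that have an occurrence in some $cR$, with $c\in\C$ and $R\in\R$,
meeting the last $E$ letters of $c$. Discard also the blocks that are factors of an
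ultimately periodic word $R=pq^\infty$ of $\R$; each of these has an occurrence meeting
the first $|pq|$ letters of $R$. Only finitely many blocks are discarded. Extend a
remaining block on the right, by at most $E$ letters, to a factor $v$ of $z$ that has a
suffix $u$ with $\delta u$ idempotent.

Let $f$ be the indicator function of $[v]$. Then (a) and (d) are clear. No occurrence of
$v$ in $cR$ begins in $c$ and ends in $R$, since its block would meet the last $E$
letters of $c$. So, for $n\geq1$, we have $f(cR[n])=1$ exactly when $v$ is a suffix of
$R[n]$. This gives (b) and (c).

\paragraph{Case 2: $L$ is not the set of factors of a periodic word.}
By (F2) and compactness, there are left-infinite words $c_1,c_2$ with different last
letters and a right-infinite word $R_0$ such that all factors of $c_1R_0$ and $c_2R_0$
are in $L$. Each word of $L$ occurs infinitely often in $R_0$, so $R_0$ is not
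ultimately periodic. Add $c_1,c_2$ to $\C$ and $R_0$ to $\R$.

No ultimately periodic word $pq^\infty$ has all words of $L$ as factors. Otherwise,
extending them to the left by $|p|$ letters within $L$, we would find that they are all
factors of $q^\infty$. Any finitely many words of $L$ are factors of a single word of
$L$. We may therefore choose $v\in L$ such that:
\begin{itemize}
\item $v$ is not a factor of any ultimately periodic member of $\R$;
\item $\delta v$ is $\mathcal J$-minimal in $\delta L$.
\end{itemize}

Group the members of $\R$ that are not ultimately periodic into classes, two words being
in the same class when they have a common infinite suffix. Choose a common infinite
suffix $Q_i$ for the $i$-th class, with $R_0$ in the first class, and write $R=p_RQ_i$
for $R$ in the $i$-th class. Let $C_i$ be the set of words $cp_R$, with $c\in\C$ and $R$
in the $i$-th class. List each $C_i$ without repetitions, beginning with $c_1p_{R_0}$
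and $c_2p_{R_0}$ when $i=1$.

Let $y\in C_i$ be any element but the first. Let $s_y$ be the longest suffix that $y$
shares with an earlier element, and let $y'$ be the first element of $C_i$ ending in
$s_y$. Let $a_y$ be the letter such that $y$ ends in $a_ys_y$. Then $y$ is the first
element of $C_i$ ending in $a_ys_y$. We call $(y,y')$ a \emph{link} of $C_i$. The links
connect $C_i$, because $y'$ precedes $y$.

For each link $(y,y')$ of $C_i$ and each $n\geq0$ we introduce an \emph{edge}, with
endpoints
\[
yQ_i[n]\quad\text{and}\quad y'Q_i[n].
\]
The longest common suffix of the endpoints is $s_yQ_i[n]$. Its length is the
\emph{depth} of the edge. A set \emph{cuts} an edge if it contains exactly one endpoint.
The edges of the link $(c_2p_{R_0},c_1p_{R_0})$ of $C_1$ are called \emph{principal} and
are denoted by $\varepsilon_0,\varepsilon_1,\dots$. Their endpoints have all their
factors in $L$, and each word of $L$ occurs infinitely often in $Q_1$. Consequently,
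\begin{equation}\label{e:rec}
\begin{gathered}
\text{a clopen set containing an endpoint of a principal edge}\\
\text{contains both endpoints of infinitely many principal edges.}
\end{gathered}
\end{equation}

The words $Q_i$ are not ultimately periodic, and no two have a common suffix. So
$s_yQ_i=s_{\bar y}Q_j$ implies $i=j$ and $s_y=s_{\bar y}$. Choose $K$ larger than $|v|$
and all $|s_y|$, and such that distinct words of the form $s_yQ_i$ have distinct prefixes
of length $K$. An edge is \emph{deep} if its depth is at least $K$. Only finitely many
edges are not deep, and $[v]$ cuts no deep edge.

\begin{lemma}\label{l:cut}
For each deep edge $\varepsilon$ there is a clopen set $D(\varepsilon)$ that cuts
$\varepsilon$ and no other deep edge.
\end{lemma}
\begin{proof}
We use induction on the depth. Let $\varepsilon$ be given by the link $(y,y')$ of $C_i$
and the integer $n$. The set $W=[a_ys_yQ_i[n]]$ cuts $\varepsilon$, and it cuts no edge
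of greater depth.

Suppose that $W$ cuts an edge of the same depth, given by the link $(\bar y,\bar y')$
of $C_j$ and the integer $\bar n$. Then $s_{\bar y}Q_j[\bar n]=s_yQ_i[n]$. By the choice
of $K$, we get $j=i$, $s_{\bar y}=s_y$ and $\bar n=n$. Hence $\bar y'=y'$, which does not
end in $a_ys_y$, and so $\bar y$ does. Both $y$ and $\bar y$ are now the first element of
$C_i$ ending in $a_ys_y$. Thus the edge is $\varepsilon$.

Every other deep edge $\varepsilon'$ cut by $W$ therefore has smaller depth, and there
are finitely many of these. Let $D(\varepsilon)$ be the symmetric difference of $W$ and
the corresponding sets $D(\varepsilon')$.
\end{proof}

Let $F$ be the finite set consisting of:
\begin{itemize}
\item the endpoints of the edges that are not deep;
\item the words $cR[n]$, with $c\in\C$ and $R\in\R$, for which $n\leq|v|$, or $p_R$ is
defined and $n\leq|p_R|$.
\end{itemize}
A clopen set $U\subseteq[v]\setminus F$ is \emph{admissible} if all the edges it cuts are
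principal. We then let $\partial U$ be the set of those $n$ for which $U$ cuts
$\varepsilon_n$. For a function $f$, let $\Delta_nf$ be its value at the first endpoint of
$\varepsilon_n$ minus its value at the second.

\begin{lemma}\label{l:slide}
There are integers $m<m'$ and a function $f$, which is the indicator function of an
admissible set or a sum of two such functions, with the following properties:
\[
\Delta_mf=-\Delta_{m'}f\neq0,\qquad \Delta_nf=0\ \text{ for }n\notin\{m,m'\},
\]
and $f$ vanishes at both endpoints of $\varepsilon_n$ for $m<n<m'$.
\end{lemma}
\begin{proof}
Infinitely many deep principal edges lie in $[v]$. As $F$ is finite, two of them,
$\varepsilon_n$ and $\varepsilon_{n'}$, satisfy
$D(\varepsilon_n)\cap F=D(\varepsilon_{n'})\cap F$. The set
$(D(\varepsilon_n)\mathbin{\triangle}D(\varepsilon_{n'}))\cap[v]$ is then admissible and
cuts exactly these two edges. So there is an admissible set $U$ with $|\partial U|=2$.

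Let $U$ be any admissible set with $\partial U$ finite and non-empty. By~\eqref{e:rec},
there is a least $n>\max\partial U$ such that $U$ contains both endpoints of
$\varepsilon_n$. Denote it by $\operatorname{next}U$. The principal edges with index
strictly between $\max\partial U$ and $n$ are disjoint from $U$. The edge $\varepsilon_n$
is deep, since $U\cap F=\emptyset$. We \emph{split} $U$ into the admissible sets
$U\cap D(\varepsilon_n)$ and $U\setminus D(\varepsilon_n)$. Both cut $\varepsilon_n$, each
edge cut by $U$ is cut by exactly one of them, and they cut no other edge.

Suppose first that $\partial U=\{m\}$ for some admissible $U$. Let
$m'=\operatorname{next}U$ and split $U$. One of the two parts, say $W$, has
$\partial W=\{m'\}$. One of the functions $\one_U+\one_W$ and
$\one_U-\one_W=\one_{U\setminus W}$ satisfies $\Delta_mf=-\Delta_{m'}f$, and it has the
other required properties.

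Suppose now that $|\partial U|\neq1$ for all admissible $U$. Then splitting a set that cuts
two edges gives two sets that cut two edges each. Start with $\partial U=\{n_0,n_1\}$, where
$n_0<n_1$, and let $n_2=\operatorname{next}U$. One part $U_1$ of $U$ has
$\partial U_1=\{n_1,n_2\}$, and it is disjoint from $\varepsilon_n$ for $n_1<n<n_2$. If
$\Delta_{n_1}\one_{U_1}=-\Delta_{n_2}\one_{U_1}$, take $f=\one_{U_1}$.

Otherwise, let $n_3=\operatorname{next}U_1$ and split $U_1$ into $U_2$ and $U_3$, with
$\partial U_2=\{n_1,n_3\}$ and $\partial U_3=\{n_2,n_3\}$. Then
\[
\Delta_{n_1}\one_{U_2}=\Delta_{n_2}\one_{U_3}\quad\text{and}\quad
\Delta_{n_3}\one_{U_2}=-\Delta_{n_3}\one_{U_3}.
\]
So one of $\one_{U_2}$ and $\one_{U_3}$ has opposite signs on the two edges it cuts. The
set $U_3$ is disjoint from $\varepsilon_n$ for $n_2<n<n_3$. The set $U_2$ is disjoint from
$\varepsilon_n$ for $n_1<n<n_3$, because the only endpoint of $\varepsilon_{n_2}$ in $U_1$
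belongs to $U_3$. Hence that function has the required properties.
\end{proof}

Take $f$, $m$ and $m'$ from Lemma~\ref{l:slide}, and define $u$ by $Q_1[m']=Q_1[m]u$. Each
of $\varepsilon_m$ and $\varepsilon_{m'}$ has an endpoint in $[v]\setminus F$. So these
edges are deep and lie in $[v]$. In particular $m\geq1$. We check the four properties.

(a) If $y$ is an endpoint of $\varepsilon_m$, then $y$ and $yu$ both end in $v$. Hence
$vu\in L$, and $vu=u'v$ for some word $u'$. Put $s=\delta v$, $t=\delta u$, $t'=\delta u'$
and $n=n_S$, so that $st=t's$. The minimality of $s$ gives $s=\alpha st\gamma$ for some
$\alpha,\gamma\in S^1$. Iterating, $s=\alpha^ns(t\gamma)^n$, whence $s=s(t\gamma)^n$. Thus
$s=st\gamma'=t's\gamma'$ for some $\gamma'\in S^1$. Iterating again,
$s=(t')^ns(\gamma')^n$, whence $s=(t')^ns=st^n$. This says that
$\delta(vu^\omega)=\delta v$.

(b) The word $cR[n]$ lies in $F$ if $n\leq|v|$, and lies outside $[v]$ otherwise.

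(c) For ultimately periodic $R$ this follows from (b). Let $(y,y')$ be a link of $C_i$ and
let $n\geq m'$. We claim that $\theta_y(Q_i[n])=\theta_{y'}(Q_i[n])$. If the edges of the
link are not principal, both sides receive the same insertions. If they are principal, the
insertions differ only after the $m$-th and $m'$-th letters, and there are none in between.
So the two sides differ only in factors of the form
\[
\mu^{\alpha}u\,\mu^{\beta}\quad\text{and}\quad\mu^{\alpha'}u\,\mu^{\beta'},
\qquad\text{where }\alpha+\beta=\alpha'+\beta'.
\]
These are equal, because $\mu$ commutes with $u$. This proves the claim. The links connect
$C_i$, so $\theta_y(Q_i[n])$ is the same for all $y\in C_i$. Since $f$ vanishes on $F$, we
have $\theta_c(p_RQ_i[n])=p_R\,\theta_{cp_R}(Q_i[n])$, and (c) follows.

(d) The function $f$ is positive at an endpoint of $\varepsilon_m$. It is therefore
positive on $[w]$ for some suffix $w$ of that endpoint, and $w\in L$.

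This completes the proof of Proposition~\ref{p:twist}.

\subsection{Making the ends of $\eta$ periodic}

We return to the sets $\C$ and $\R$ associated with $\eta$. A rule of radius $r$ is
\emph{$k$-compatible with $\eta$} if $k\geq r$, the finite values of $\eta$ have length at
most $k$, and for every $c\in\C$:
\begin{itemize}
\item $\theta_c(\pre_k\eta x)=\theta(\pre_k\eta x)$ for each long variable $x$;
\item $\theta_c(\eta x)=\eta x$ for each fixed atom $x$.
\end{itemize}
By parts (b) and (c), the rules of Proposition~\ref{p:twist} are $k$-compatible with $\eta$
for all large $k$.

\begin{lemma}\label{l:compat}
If a rule is $k$-compatible with $\eta$ and $\xi$ is $k$-close to $\eta$, then
$\theta(\xi t)=\xi^\theta t$ for each side $t$ of $\Sigma$.
\end{lemma}
\begin{proof}
Let $c\in\C$. If $x$ is a fixed atom, then $\theta_c(\xi x)=\eta x=\xi^\theta x$. If $x$ is
long, write $\xi x=(\pre_k\eta x)\pi$ and apply~\eqref{e:prod}. Neither of the two resulting
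factors depends on $c$, the second because $k\geq r$. So $\theta_c(\xi x)=\xi^\theta x$ in
this case too. Apply Lemma~\ref{l:prop} with $G_c=(\om A)^1$.
\end{proof}

\begin{lemma}\label{l:descent}
If $d(\eta)>0$, there is a neutral rule, with values in $\{1,u^\omega\}$ for some word $u$,
that is $k$-compatible with $\eta$ for all large $k$ and satisfies
$d(\eta^\theta)<d(\eta)$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{p:twist} to an end $z$ of $\eta$ that is not ultimately periodic, and
take $\mu=u^\omega$. The rule is neutral by (a). The mappings $\eta$ and $\eta^\theta$ have
the same long variables. If no insertion takes place along an end of $\eta x$, that end is
also the corresponding end of $\theta(\eta x)$. Otherwise, the insertion nearest to the
extremity turns it into a word of the form $pu^\infty$ or $u^{-\infty}q$. By (d), the second
alternative holds for $z$.
\end{proof}

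\begin{corollary}\label{c:periodic}
If $\Sigma$ has a $\V*\D$-solution with respect to $(\varphi,\delta)$, then it has one whose
ends are all ultimately periodic.
\end{corollary}
\begin{proof}
Let $\eta$ be such a solution with $d(\eta)>0$, and take the rule of Lemma~\ref{l:descent}.
By Lemma~\ref{l:rule}, $\theta$ preserves $\delta$ and the pseudoidentities of $\V*\D$. By
Lemma~\ref{l:compat}, $\eta^\theta$ is again a solution with respect to $(\varphi,\delta)$.
Use induction on $d(\eta)$.
\end{proof}

\subsection{From $\V*\D_k$-solutions to $\V*\D$-solutions}

Once the ends are ultimately periodic, $\omega$-powers can be inserted with bounded gaps, as
in~\cite{CNTp,CNT}, without disturbing the junctions between atoms.

\begin{proposition}\label{p:dense}
Suppose that $d(\eta)=0$. From $\Sigma$, $\delta$ and the finite values and ends of $\eta$,
one can compute an integer $k$ and a neutral rule of radius at most $k$, whose values are
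$1$ or $\omega$-powers of words, with the following properties. The finite values of $\eta$
have length at most $k$ and are fixed by $\theta$. For every $\V$ and every
$\V*\D_k$-solution $\xi$ of $\Sigma$ that is $k$-close to $\eta$, the mapping $\xi^\theta$ is
a $\V*\D$-solution of $\Sigma$.
\end{proposition}
\begin{proof}
Write each $c\in\C$ as $v_c^{-\infty}q_c$ and each $R\in\R$ as $p_Rv_R^\infty$, with $v_c$
and $v_R$ primitive. Let $\mathcal U$ be the set of conjugates of the words $v_c\neq\#$ and
$v_R$, and let $M$ be the maximum of their lengths. Let $P$ bound the lengths of the words
$q_c$ and $p_R$ and of the finite values of $\eta$. Put
\[
N=\max\{2P+4M,\;n_SM\},\qquad H=2P+N+E,\qquad r=N+H,\qquad k=r+H+E.
\]

\emph{The rule.} A word $y\in B^{-\N}$ is \emph{steady, with root $u$}, if $u\in\mathcal U$
and $\suf_Ny=\suf_Nu^{-\infty}$. The root is unique by (F1). Say that $y$ is
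\emph{anchored} if it is steady or ends in $\#$. Define $g$ as follows.
\begin{itemize}
\item[(i)] If $y$ is steady with root $u$, let $g(y)=u^\omega$.
\item[(ii)] If none of $y^{(0)},\dots,y^{(H-1)}$ is anchored and $y$ has a non-empty suffix
$e$ of length at most $E$ with $\delta e$ idempotent, let $g(y)=e^\omega$ for the shortest
such $e$.
\item[(iii)] In all other cases, let $g(y)=1$.
\end{itemize}
This rule has radius $r$. It is neutral, since in case (i) the word $y$ ends in $u^{n_S}$.

\emph{The insertions have bounded gaps.} Let $w\in A^+$ have length at least $k$, and put
$y=\natural w$. Then $g(y^{(j)})\neq1$ for some $j<H+E$. Indeed, if none of these words is
steady, then none is anchored, and clause (ii) applies at the end of a suitable factor of
$\suf_Ew$. The values $g(y^{(j)})$ with $j<H+E$ depend only on $\suf_kw$. So $\theta(w)$ and
$\theta(\suf_kw)$ have an infinite pseudoword as a common suffix. The hypothesis of
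Lemma~\ref{l:rule}(b) thus holds for every $m$, and
\begin{equation}\label{e:lift}
\V*\D_k\models\pi=\rho\ \Longrightarrow\ \V*\D\models\theta\pi=\theta\rho .
\end{equation}
It remains to verify the hypothesis of Lemma~\ref{l:prop}. We use the closed sets
$G_c=\{\gamma\in(\om A)^1:\natural\cdot\gamma=c\}$.

\emph{The insertions near a junction.} Let $c\in\C$ and $R\in\R$. Put $y_n=cR[n]$ for
$n\geq0$, and $y_n=c^{(-n)}$ for $n<0$. The word $y_n$ is anchored for $n\leq-P$ and steady
for $n\geq P+N$. So fewer than $H$ of the $y_n$ are not anchored, and clause (ii) applies to
none of them. Suppose that $y_n$ is steady with root $u$.
\begin{itemize}
\item If $n\leq P+2M$, at least $2M$ of the last $N$ letters of $y_n$ lie in the part
$v_c^{-\infty}$ of $cR$. By (F1), $y_n=u^{-\infty}$.
\item If $n>P+2M$, at least $2M$ of these letters lie in the part $v_R^\infty$ of $cR$. By
(F1), $R=R[n]u^\infty$.
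\end{itemize}
Let $\gamma\in G_c$. In the product $\gamma\,\theta_c(R[n])$, the insertions of the first
kind can be deleted one after another, from left to right, by~\eqref{e:absorb}. Those of the
second kind can be moved to the right. Indeed, for $j\geq P$ let $u_j$ be the primitive word
with $R=R[j]u_j^\infty$. If $R[n]=R[j]w$, then $u_jw=wu_n$, and so
$u_j^\omega w=wu_n^\omega$. We obtain
\begin{equation}\label{e:junction}
\gamma\,\theta_c(R[n])=
\begin{cases}
\gamma\,R[n]&\text{if }n\leq P,\\
\gamma\,R[n]\,u_n^\omega&\text{if }n\geq P+N.
\end{cases}
\end{equation}
This applies in particular to $c=\natural$ and $\gamma=1$.

\emph{Fixed atoms.} If $\eta x=w$ is finite, the first line of~\eqref{e:junction} gives
$\gamma\,\theta_c(w)=\gamma w$ and $\theta(w)=w$. Hence $\xi^\theta$ agrees with $\eta$ on all
fixed atoms. If $\eta x=w^{\omega-1}$, the second line gives
$\gamma\,\theta_c(w^n)=\gamma w^nw^\omega$ for large $n$. In the limit,
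$\gamma\,\theta_c(w^{\omega-1})=\gamma w^{\omega-1}$. So~\eqref{e:atom} holds for fixed atoms.

\emph{Long variables.} Let $x$ be long, with ray $R$, and write $\xi x=R[k]\pi$.
By~\eqref{e:junction}, we have $\gamma\,\theta_c(R[k])=\gamma\,\theta(R[k])$. Since $k\geq r$,
formula~\eqref{e:prod} yields $\gamma\,\theta_c(\xi x)=\gamma\,\theta(\xi x)$.

We must still show that $\theta(\xi x)$ has the same left-infinite end as $\eta x$. That end
is a member $\ell=v_\ell^{-\infty}q_\ell$ of $\C$. As $k\geq r+P$, we can write
$\xi x=\rho q_\ell$ with $\suf_r\rho=\suf_rv_\ell^{-\infty}$. Then $\theta(\rho)$ ends in
$v_\ell^\omega$. The insertions made in the final factor $q_\ell$ are those for the context
$\ell$ with $n\leq0$. They are of the first kind, so they can be deleted
by~\eqref{e:absorb}. Hence $\theta(\xi x)=\theta(\rho)q_\ell$, whose left-infinite end is
$\ell$. This proves~\eqref{e:atom} for $x$.

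By Lemma~\ref{l:prop} and~\eqref{e:lift}, $\xi^\theta$ is a $\V*\D$-solution of $\Sigma$.
\end{proof}

\subsection{Getting a $\V*\D_k$-solution from a $\V$-solution}\label{s:translate}

We now translate $\Sigma$ into a system to be solved modulo $\V$, in the manner of~\cite{ACT}.
Let $k$ bound the lengths of the finite values of $\eta$. For a term $t$ and $c\in B^{-\N}$,
define a $\kappa$-term $\langle t\rangle_c$, in the long variables and with constants from
$B^kA$, by
\begin{align*}
\langle x\rangle_c&=\Phi_k^c(\eta x)&&\text{if $\eta x$ is finite,}\\
\langle x\rangle_c&=\Phi_k^c(\pre_k\eta x)\,x&&\text{if $x$ is long,}\\
\langle st\rangle_c&=\langle s\rangle_c\,\langle t\rangle_{c\cdot\eta s},\\
\langle t^{\omega-1}\rangle_c&=\langle t^k\rangle_c\,
\bigl((\langle t\rangle_{c'})^{\omega-1}\bigr)^{k+1}&&\text{where }c'=c\cdot\eta(t^k).
\end{align*}
These terms are computable from $\suf_kc$ and the $k$-types of the values of $\eta$. If $\xi$
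is $k$-close to $\eta$, then the value of $\langle t\rangle_c$ under $x\mapsto\Phi_k(\xi x)$
is $\Phi_k^c(\xi t)$. This follows by induction on $t$. For the last clause, one uses
$t^{\omega-1}=t^kt^{\omega-k-1}$ and $\suf_k(c'\cdot\eta t)=\suf_kc'$. Taking the letters
themselves as variables, we see in particular that $\Phi_k^c$ maps $\kappa$-words to
$\kappa$-words, effectively.

Let $\widehat\Sigma$ consist of the equations
$\langle s\rangle_\natural=\langle t\rangle_\natural$, for $s=t$ in $\Sigma$. These are word
equations if those of $\Sigma$ are. For a long variable $x$, let $Y_x$ be the clopen set of
pseudowords $\pi$ that have the $k$-type of $\eta x$ and satisfy $\delta\pi=\varphi x$. The set
$Z_x=\Phi_kY_x$ is the closure of the computable rational language $\Phi_k(Y_x\cap A^+)$, so it
is clopen. Let $\lambda$ be the continuous homomorphism that maps each letter of $B^kA$ to its
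last component. Then $\zeta\mapsto(\pre_k\eta x)(\lambda\zeta)$ is the inverse of
$\Phi_k:Y_x\to Z_x$. From~\eqref{e:char} we obtain the following.

\begin{lemma}\label{l:translate}
A mapping $\xi$ that is $k$-close to $\eta$ is a $\V*\D_k$-solution of $\Sigma$ with respect to
$(\varphi,\delta)$ if and only if:
\begin{enumerate}
\item $\suf_k\eta s=\suf_k\eta t$ for each equation $s=t$ of $\Sigma$, and
$\delta\eta x=\varphi x$ for each variable $x$ that is not long;
\item $x\mapsto\Phi_k(\xi x)$ is a $\V$-solution of $\widehat\Sigma$ with values in the sets
$Z_x$.
\end{enumerate}
Moreover, every assignment of the long variables with values in the sets $Z_x$ has the form
$x\mapsto\Phi_k(\xi x)$ for some $\xi$ that is $k$-close to $\eta$.\qed
\end{lemma}

\subsection{The main theorems}

\begin{theorem}\label{t:main}
Let $\V$ be any pseudovariety of semigroups.
\begin{enumerate}
\item If $\V$ is completely $\kappa$-reducible, then so is $\V*\D$. More generally, let $\sigma$
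be an implicit signature for which $a^\omega$ is a $\sigma$-word. If $\V$ is $\sigma$-reducible
relatively to all systems (respectively, all systems of word equations), then so is $\V*\D$.
\item If $\V$ is $\kappa$-reducible relatively to a graph-like system $\Sigma$, then $\V*\D$ is
$\kappa$-reducible relatively to the same system.
\item If $\V$ has decidable $\kappa$-word problem, then so does $\V*\D$.
\end{enumerate}
Consequently, if $\V$ is $\kappa$-tame or completely $\kappa$-tame, then so is $\V*\D$.
\end{theorem}
\begin{proof}
For (a) and (b), let $\eta$ be a $\V*\D$-solution of $\Sigma$ with respect to
$(\varphi,\delta)$. By Corollary~\ref{c:periodic} we may assume that $d(\eta)=0$. Take $k$ and
the rule from Proposition~\ref{p:dense}. Note that $\eta$ is also a $\V*\D_k$-solution.

(a) By Lemma~\ref{l:translate}, $\widehat\Sigma$ has a $\V$-solution in the clopen sets $Z_x$.
By hypothesis it has one in $\sigma$-words. So $\Sigma$ has a $\V*\D_k$-solution $\xi$ with
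respect to $(\varphi,\delta)$ that is $k$-close to $\eta$ and such that $\Phi_k(\xi x)$ is a
$\sigma$-word for each long $x$. Then $\xi^\theta$ is a $\V*\D$-solution, and
$\delta\xi^\theta=\varphi$ because the rule is neutral. If $x$ is not long, then
$\xi^\theta x=\eta x$ is a word. If $x$ is long, then
\[
\xi^\theta x=\theta(\pre_k\eta x)\;h(\Phi_k(\xi x)),
\]
where $h(wa)=a\,g(\natural wa)$. This is a $\sigma$-word, since $h$ maps letters to
$\sigma$-words.

(b) In a graph-like system each variable $x$ has a single context $c_x$. By~\eqref{e:char}, the
mapping $x\mapsto\Phi_k^{c_x}(\eta x)$ is therefore a $\V$-solution of $\Sigma$ itself. Constrain
$x$ to the set of all $\Phi_k^{c_x}\pi$ such that $\pi$ has the $k$-type of $\eta x$ and
$\delta\pi=\varphi x$. This set is clopen, for the same reason as $Z_x$. By hypothesis there is a
$\V$-solution $\zeta$ in $\kappa$-words satisfying these constraints.

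The mapping $\xi=\lambda\zeta$ takes $\kappa$-words as values, is $k$-close to $\eta$, and
satisfies $\delta\xi=\varphi$. Also $\beta_k(\xi t)=\zeta t$ for each side $t$, so $\xi$ is a
$\V*\D_k$-solution. Hence $\xi^\theta$ is a $\V*\D$-solution with respect to $(\varphi,\delta)$.
Its values are $\kappa$-words, because $\theta=h\Phi_k^\natural$.

(c) Given $\kappa$-terms $s$ and $t$, let $X=A$ be the set of their letters. Let
$\Sigma=\{s=t\}$, let $S$ be trivial, and let $\eta$ fix each letter. Then $d(\eta)=0$, and
Proposition~\ref{p:dense} provides a computable $k$ and a rule with $\eta^\theta=\eta$. So
$\V*\D\models s=t$ if and only if $\V*\D_k\models s=t$. By~\eqref{e:char}, this amounts to
$\suf_ks=\suf_kt$ together with
$\V\models\langle s\rangle_\natural=\langle t\rangle_\natural$, which is decidable.

The last assertion follows, since $\V*\D$ is recursively enumerable when $\V$ is.
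\end{proof}

The transformations used above do not depend on $\V$, and each works on a whole neighbourhood of
$\eta$. Compactness therefore gives a uniform statement, with no reducibility hypothesis.

\begin{theorem}\label{t:delay}
From $\Sigma$ and $\delta$ one can compute an integer $k$ such that, for every pseudovariety $\V$
and every $\varphi$, the system $\Sigma$ has a $\V*\D$-solution with respect to $(\varphi,\delta)$
if and only if it has a $\V*\D_k$-solution with respect to $(\varphi,\delta)$. In particular, if
the solvability of systems (respectively, systems of word equations) with rational constraints is
decidable modulo $\V$, then it is decidable modulo $\V*\D$.
\end{theorem}
\begin{proof}
The \emph{$k$-type} of a mapping $X\to\om A$ is the family of $k$-types of its values. For each
$k$, these types give a finite clopen partition of the compact space $(\om A)^X$. Call a $k$-type
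\emph{good} if, for every $\V$ and every $\V*\D_k$-solution $\xi$ of that type, there is a
$\V*\D$-solution $\xi'$ with $\delta\xi'=\delta\xi$. There are two ways to obtain good types.
\begin{itemize}
\item[(G1)] If $d(\eta)=0$ and $k$ is given by Proposition~\ref{p:dense}, then the $k$-type of
$\eta$ is good.
\item[(G2)] Suppose that a neutral rule of radius $r$, with values in $\{1,u^\omega\}$, is
$k$-compatible with $\eta$, that $k\geq m+r$, and that the $m$-type of $\eta^\theta$ is good. Then
the $k$-type of $\eta$ is good.
\end{itemize}
To prove (G2), let $\xi$ be a $\V*\D_k$-solution with the $k$-type of $\eta$. By
Lemmas~\ref{l:rule} and~\ref{l:compat}, $\xi^\theta$ is a $\V*\D_m$-solution and
$\delta\xi^\theta=\delta\xi$. It has the same $m$-type as $\eta^\theta$, because $k\geq m+r$.

By Lemma~\ref{l:descent} and induction on $d(\eta)$, every $\eta$ has a type obtained from (G1) by
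finitely many uses of (G2). Finitely many such types cover $(\om A)^X$, and the largest of their
levels $k$ has the required property.

The types obtained in this way can be recursively enumerated. Indeed, (G1) involves only finite
data. The hypotheses of (G2) depend only on the $k$-type of $\eta$, so they can be tested on a
mapping whose values are $\kappa$-words. Neutrality is then witnessed by a word $v$ as in
Proposition~\ref{p:twist}(a). Compatibility is a finite list of equalities between $\kappa$-words,
and equality of $\kappa$-words in $\om A$ is decidable~\cite{Cos}. One can also decide whether
finitely many types cover the space. So $k$ is found by running the enumeration until they do.

For the last assertion, note that each $k$-type is the type of a mapping whose finite values have
length at most $k$. Apply Lemma~\ref{l:translate} to each of the finitely many $k$-types.
\end{proof}

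For pseudovarieties generated by monoids, nothing is lost in passing to $\V*\D$.

\begin{theorem}\label{t:conv}
Let $\V$ be generated by monoids. If $\V*\D$ is $\kappa$-reducible relatively to a system $\Sigma$,
then so is $\V$. If $\V*\D$ has decidable $\kappa$-word problem, then so does $\V$. Therefore $\V$
is (completely) $\kappa$-reducible if and only if $\V*\D$ is, and $\V$ is (completely)
$\kappa$-tame if and only if $\V*\D$ is.
\end{theorem}
\begin{proof}
We use the usual encoding of a monoid as a local monoid. Let $b$ be a new letter. Consider the
continuous homomorphism $\iota$ given by $\iota a=b^\omega ab^\omega$ for $a\in A$, and the
continuous homomorphism $\nu$ that erases $b$. Then $\nu\iota$ is the identity.

We have $\suf_k\iota\pi=b^k$ and $\beta_k\iota\pi=\beta_k(b^\omega)\,\psi\pi$, where $\psi$ is the
continuous homomorphism with $\psi a=\Phi_k(b^kab^\omega)$. By~\eqref{e:char},
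$\V\models\pi=\rho$ implies $\V*\D\models\iota\pi=\iota\rho$. Conversely, suppose that
$\V*\D\models\pi'=\rho'$ and that $\nu\pi'$ and $\nu\rho'$ are non-empty. Every monoid of $\V*\D$
satisfies $\nu\pi'=\nu\rho'$, as one sees by evaluating $b$ at the identity. Since
$\V\subseteq\V*\D$ and $\V$ is generated by monoids, $\V\models\nu\pi'=\nu\rho'$.

It follows that $\V\models\pi=\rho$ if and only if $\V*\D\models\iota\pi=\iota\rho$, which settles
the word problem. It also follows that $\V$ and $\V*\D$ contain the same monoids. So $\V$ is
recursively enumerable if $\V*\D$ is.

Finally, let $\eta$ be a $\V$-solution of $\Sigma$ with respect to $(\varphi,\delta)$. Adjoin a new
identity to $S$ and put $\delta'=\delta\nu$. Then $\iota\eta$ is a $\V*\D$-solution with respect to
$(\varphi,\delta')$. If $\eta'$ is such a solution in $\kappa$-words, then the values of $\nu\eta'$
are non-empty $\kappa$-words, and $\nu\eta'$ is a $\V$-solution with respect to $(\varphi,\delta)$.
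\end{proof}

The results on $\mathbf J$, $\mathbf R$, $\mathbf{Ab}$ and $\mathbf G$ recalled in the introduction
now give the following.

\begin{corollary}
The pseudovarieties $\mathbf J*\D$, $\mathbf R*\D$ and $\mathbf{Ab}*\D$ are completely
$\kappa$-tame. The pseudovariety $\mathbf{LG}$, which is $\kappa$-tame~\cite{CNT,CNTw}, is not
completely $\kappa$-reducible.
\end{corollary}

A locally finite pseudovariety is completely $\kappa$-reducible, since each pseudoword can be
replaced by a word with the same images in $S$ and in the finite relatively free semigroup. So
$\V*\D$ is completely $\kappa$-reducible for every locally finite $\V$. The case $\V=\mathbf{Sl}$ is
the theorem of~\cite{CN}.

\section{The exponent of periodicity of word equations}

Proposition~\ref{p:twist} allows the insertion of finite powers of $u$ as well. This proves the
conjecture mentioned in the introduction, with arbitrary regular constraints.

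\begin{theorem}\label{t:exp}
Suppose that a finite system of word equations, with constants and regular constraints, has
infinitely many solutions in a finitely generated free monoid $A^*$. Then there are a variable $x$
and a word $u\in A^+$ such that, for every $j$, some solution assigns to $x$ a word having $u^j$ as
a factor.
\end{theorem}
\begin{proof}
Regard the constants as variables with singleton constraints. Infinitely many solutions have the
same set of variables with empty value. Delete these variables, together with any equation that
becomes empty, and let $\Sigma$ be the resulting system. Let $\delta:\om A\to S$ recognize all the
constraints. By compactness, there is a sequence of distinct solutions $\xi_n$ that converges to a
mapping $\eta:X\to\om A$. Finite words are isolated in $\om A$, so some variable $x$ is long. For
each large $k$, the mapping $\xi_n$ is $k$-close to $\eta$ for all large $n$.

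Let $z=\pre_\infty\eta x$. If $z=pu^\infty$, then $\xi_nx$ begins with $pu^j$ for large $n$, and we
are done. Otherwise, apply Proposition~\ref{p:twist} to $z$ and to the sets $\C$ and $\R$ of $\eta$.
Given a positive multiple $j$ of $n_S$, take $\mu=u^j$. The resulting rule is neutral by part (a),
and its values are finite words. Choose $k$ so large that the rule is $k$-compatible with $\eta$ and
$z[k]$ contains the factor $w$ of part (d). Let $\xi=\xi_n$ be $k$-close to $\eta$. For each
equation $s=t$, Lemma~\ref{l:compat} gives
\[
\xi^\theta s=\theta(\xi s)=\theta(\xi t)=\xi^\theta t .
\]
Also $\delta\xi^\theta=\delta\xi$ by Lemma~\ref{l:rule}(a). So $\xi^\theta$ is a solution in finite
words that satisfies the constraints. By part (d), $\xi^\theta x$ has $u^j$ as a factor.
\end{proof}

\paragraph{Final remarks.}
The assumption on $\sigma$ in Theorem~\ref{t:main}(a) cannot simply be omitted. For
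$\sigma=\{ab\}$, the trivial pseudovariety is $\sigma$-reducible relatively to every system. Yet the
equation $xy=x$ has the $\D$-solution $x=a^\omega$, $y=a$ and has no $\D$-solution in finite words.
The converse statements were proved only for pseudovarieties generated by monoids. The integer $k$
of Theorem~\ref{t:delay} is computable, but the proof gives no explicit bound for it.

\end{document}
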